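\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\iv}{^{-1}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\yy}{{\cal Y}}
\newcommand{\oo}{{\cal O}}
\newcommand{\Cl}{\mathop{\rm Cl}}
\newcommand{\FP}{{\rm FP}_2}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}[thm]{\quad Lemma}
\newtheorem{rk}[thm]{\quad Remark}

\begin{document}

\title{The membership problem for finitely presented subgroups
of R.\,Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finitely presented subgroup of the R.\,Thompson group
$F$ has decidable membership problem or, equivalently, recursive
distortion. The same is true for subgroups of type $\FP$ and for finitely
generated solvable subgroups. The proof rests on a rigidity property: in a
finitely presented subgroup of $F$, the elements with trivial left germ at
a given point form a group whose support has finitely many components.
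\end{abstract}

\section{Introduction}

Diagram groups are two-dimensional analogues of free groups. Their theory
was built by Guba and Sapir \cite{GuSa97}, \cite{GuSa99}, and its central
example is the R.\,Thompson group $F$. By the rigidity theorem of
\cite{GuSaR}, this group embeds into a diagram group over a semigroup
presentation exactly when the semigroup has an idempotent. The analogy with
free groups solves the word and conjugacy problems in $F$, but it has not
solved the membership problem. The question whether $F$ has a finitely
generated subgroup with undecidable membership problem goes back to the
study of distortion in \cite{GuSa99}; see also \cite[Section 6]{Sap}.

We view $F$ as the group of increasing piecewise linear homeomorphisms of
$[0,1]$ with finitely many break points, all of them dyadic, and with slopes
in $2^{\zz}$ (see \cite{CFP}). It acts on the right. A subgroup $H\le F$
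has {\em decidable membership problem} if there is an algorithm that tells,
given $g\in F$, whether $g\in H$.

Here is what was known. The {\em closure} $\Cl(H)$ consists of the elements
$g\in F$ for which $[0,1]$ can be cut into finitely many intervals so that
on each of them $g$ coincides with an element of $H$. If $H$ is finitely
generated, then membership in $\Cl(H)$ is decided by the Stallings 2-core of
$H$ (\cite[Theorem 5.6]{Gol}, \cite[Section 2]{GoSa}). This settles the
case of closed subgroups, that is, the case $H=\Cl(H)$. Finitely generated
closed subgroups are even undistorted \cite{GoSa}. So are finitely generated
abelian subgroups and centralizers \cite{GuSa99} and, by a recent theorem of
Golan \cite{GolF}, all subgroups isomorphic to $F$. Bleak, Brough and
Hermiller \cite{BBH} solved the membership problem for a special family of
solvable subgroups. In general, solvable subgroups of $F$ can be distorted
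\cite{GuSa99}, \cite{DO}.

The core sees only the local behaviour of $H$, whereas a subgroup can be
singled out by conditions that tie together distant parts of the interval.
Diagonal embeddings and fibre products are the simplest examples. Our main
result makes no assumption on the way $H$ is embedded into $F$.

\begin{thm}
\label{th1}
Let $H$ be a finitely presented subgroup of $F$ or, more generally, a
subgroup of type $\FP$. Then the membership problem for $H$ in $F$ is
decidable.
\end{thm}

Since the word problem in $F$ is decidable, Theorem~\ref{th1} has an
equivalent geometric form: {\em every subgroup of type $\FP$ in $F$ has
recursive distortion function.}

For comparison, the direct square of a free group of rank two has finitely
generated subgroups with undecidable membership problem \cite{Mih}, while
for finitely presented subgroups of direct products of free groups the
problem is decidable \cite{BHMS}. In right-angled Artin groups, which are
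close relatives of diagram groups, it can be undecidable even for finitely
presented subgroups \cite{Bri}.

Finite presentability enters the proof through a rigidity property of
stabilizers. We say that a map or a group is {\em trivial} on a set if it
fixes this set pointwise. The {\em support} of an element or a subgroup of
$F$ is the set of points that it moves, and the connected components of the
support are called {\em orbitals}. For $x\in(0,1]$, let $H_x$ be the
stabilizer of $x$ in $H$, and let $H_x^0$ consist of the elements of $H$
that are trivial on some left neighbourhood of $x$. We call $x$
{\em singular} if $H_x\ne H_x^0$. Singular points are rational.

\begin{thm}
\label{th2}
Let $H\le F$ be of type $\FP$. Then there is a finite family $\yy$ of
finitely generated subgroups of $H$ such that the following holds for every
$x\in(0,1]$.
\begin{enumerate}
\item The group $H_x^0$ is finitely generated or is the union of an
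increasing sequence of $H$-conjugates of members of $\yy$. In particular,
$H_x^0$ has finitely many orbitals.
\item If $x$ is singular, then $H_x$ is finitely generated.
\end{enumerate}
\end{thm}

Informally, Theorem~\ref{th1} is deduced as follows. We try to match a given
element $g$ with elements of $H$ on longer and longer intervals $[0,y]$.
This process can stop because $g$ has a forbidden slope at some point, which
is easy to detect. It can also go on forever, accumulating at a point $x$.
Theorem~\ref{th2} implies that such points $x$ lie in finitely many orbits.
At each of them the obstruction is either a slope or an element of a
finitely generated metabelian group.

A separate and shorter argument removes the restriction on solvable
subgroups made in \cite{BBH}.

\begin{thm}
\label{th3}
Every finitely generated solvable subgroup of $F$ has decidable membership
problem.
\end{thm}

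We do not settle the problem for arbitrary finitely generated subgroups, and
our algorithms depend on the subgroup; see Remark~\ref{rk1}.

The proof of Theorem~\ref{th2} adapts the splitting arguments of Bieri and
Strebel \cite{BiSt} and Dunwoody \cite{Dun} to the slope at a point, which
is not a homomorphism on $H$. The Bieri--Strebel theorem itself was applied
to closed subgroups of type $\FP$ in \cite{GolFP}. The tree-like structure
of orbits in Thompson's groups has been used for other purposes, for
instance in \cite{HSZ}, \cite{Jas}.

\section{Proof of the stabilizer theorem}

We begin with some notation. We write $g^h=h\iv gh$ and denote by $\Gamma'$,
$\Gamma''$ the first two derived subgroups of a group $\Gamma$. For $g\in F$
and $x\in(0,1]$, let $\lambda_x(g)$ be the binary logarithm of the left
slope of $g$ at $x$. Then
$$
\lambda_x(gh)=\lambda_x(g)+\lambda_{xg}(h).
$$
So $\lambda_x$ restricts to a homomorphism $H_x\to\zz$ with kernel $H_x^0$.
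A finitely generated subgroup of $F$ has finitely many orbitals. The right
end of each of them is the right end of an orbital of a generator, and
similarly for left ends. In particular, these ends are rational.

Intervals of the form $[j/2^n,(j+1)/2^n]$ are called {\em standard}. In this
section and the next one, $H\le F$ is a group of type $\FP$ with a finite
generating set $S=S\iv$. We fix $p$ such that every $s\in S$ maps every
standard interval of length at most $2^{-p}$ linearly onto a standard
interval.
\vspace{2ex}

{\bf Proof of Theorem~\ref{th2}.}\ \ Let $X$ be the Cayley graph of $H$. Its
edges join $h$ to $hs$ ($s\in S$), and $H$ acts on it on the left. Property
$\FP$ means that, for some $\ell\ge1$, the homology group $H_1(X;\zz)$ is
generated by closed paths of length at most $\ell$. Choose an integer
$m\ge1$ such that $\ell\,|\lambda_z(s)|\le m$ for all $s\in S$ and all $z$.

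Fix $x\in(0,1]$. For $n\in\zz$, let $X_n$ be the full subgraph of $X$ on the
vertices $h$ with
$$
2nm\le\lambda_x(h)\le(2n+3)m.
$$
The function $\lambda_x$ varies by at most $m$ on a path of length at most
$\ell$. So each such path lies in some $X_n$. The graphs $X_n$ and $X_{n'}$
are disjoint if $|n-n'|\ge2$. Let $T$ be the graph whose vertices are the
components of the graphs $X_n$ and whose edges are the components of the
graphs $X_n\cap X_{n+1}$, incidence being given by inclusion.

We claim that $T$ is a tree. Let $U$ (resp. $V$) be the union of the $X_n$
with even (resp. odd) $n$. In the Mayer--Vietoris sequence
$$
H_1(U)\oplus H_1(V)\to H_1(X)\to H_0(U\cap V)\to H_0(U)\oplus H_0(V)
\to\zz\to0
$$
the first map is onto. Hence the third map, which is the boundary map of
$T$, is injective with cokernel $\zz$. This proves the claim.

The group $G=\{g\in H_x\mid\lambda_x(g)\in2m\zz\}$ contains $H_x^0$ and has
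finite index in $H_x$. An element $g\in G$ with $\lambda_x(g)=2km$ takes
$X_n$ to $X_{n+k}$. So $G$ acts on $T$ without inversions, and all vertex
stabilizers are contained in $H_x^0$.

Let us find these stabilizers. Let $\Omega$ be a component of $X_n$ and let
$h\in\Omega$. Every vertex of $\Omega$ has the form $hw$, where
$w=s_1\cdots s_k$, $s_j\in S$, and $|\lambda_{xh}(s_1\cdots s_j)|\le3m$ for
all $j$. Let $I$ be the standard interval of length $2^{-p-3m}$ that
contains a left neighbourhood of $xh$. By induction on $j$, the element
$s_1\cdots s_j$ maps $I$ linearly onto a standard interval whose length is
between $2^{-p-6m}$ and $2^{-p}$. So there are at most $M=2^{p+6m+1}$
possibilities for the restriction of $w$ to $I$.

If $hw,hw'\in\Omega$ and $w$, $w'$ coincide on $I$, then $hw'(hw)\iv$
belongs to $H_x^0$. It takes the vertex $hw$ to $hw'$ and so preserves
$\Omega$. Thus the stabilizer of $\Omega$ acts freely on the connected graph
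$\Omega$ with at most $M$ orbits of vertices. Therefore it is generated by
elements of the form $hwh\iv$, where $w$ has length at most $2M$. Let $\yy$
be the family of all subgroups generated by subsets of the ball of radius
$2M$ in $H$. This family is finite and does not depend on $x$. We have shown
that every vertex stabilizer is conjugate to a member of $\yy$.

Now let $A$ be one of the groups $G$, $H_x^0$. It has no non-abelian free
subgroups \cite{BrSq}. Hence it fixes a vertex, an end, or a pair of ends of
$T$ (see \cite{PV}). We consider two cases.

{\bf Case 1.}\ \ Some element of $A$ fixes no vertex. Then a subgroup $A_1$
of index at most two in $A$ fixes an end, and the signed translation length
towards this end is a nontrivial homomorphism $A_1\to\zz$. Let $t$ map onto
a generator of its image, and let $v$ be a vertex on the axis of $t$. Every
element of the kernel fixes a ray going to our end, so it fixes one of the
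vertices $t^nv$. Hence $A_1$ is generated by $t$ and the stabilizer of $v$
in $A_1$. Thus $A$ is finitely generated.

{\bf Case 2.}\ \ Every element of $A$ fixes a vertex. Then either $A$ is a
vertex stabilizer, or $A$ fixes an end and is the increasing union of the
stabilizers of the vertices of a ray.

For $A=H_x^0$ this gives the alternative in part 1. The number of orbitals
of a member of $\yy$ is bounded, and such a bound passes to increasing
unions. So $H_x^0$ has finitely many orbitals. If $x$ is singular, then $G$
has an element outside $H_x^0$, and this element fixes no vertex. By Case 1,
the groups $G$ and $H_x$ are finitely generated. Theorem~\ref{th2} is
proved.

\section{Proof of the membership theorem}

We first establish some facts about an arbitrary finitely generated subgroup
$\Gamma\le F$. Every element of $\Gamma'$ is trivial near the ends of every
orbital of $\Gamma$. We call an orbital $O$ of $\Gamma$ {\em proximal} if
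$\Gamma'$ has no fixed points in $O$.

The following criterion will be used twice. Let $O=(w,x)$. {\em If
$\Gamma_x^0$ has no fixed points in some interval $(z,x)$, then $O$ is
proximal.} Indeed, the set $E$ of fixed points of $\Gamma'$ in $O$ is
invariant, and $\Gamma$ acts on it as an abelian group. Every orbit in $O$
accumulates at $x$. So an element of $\Gamma_x^0$ fixes a point in each
orbit contained in $E$, and hence is trivial on $E$. If $E$ were nonempty,
it would meet $(z,x)$.

We use two known facts about increasing homeomorphisms of the line (see
\cite{Mal}, \cite[Section 2.1]{BMRT}). A finitely generated group without
fixed points has a minimal nonempty closed invariant set, which is discrete
or perfect. If all orbits of a group are dense, then either the group
commutes with a homeomorphism without fixed points, or it can map every
compact interval into every nonempty open interval.

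\begin{lm}
\label{lm1}
A proximal orbital $O$ of $\Gamma$ contains a nonempty invariant set
$\Lambda_O$, closed in $O$ and without isolated points, with the following
properties.
\begin{enumerate}
\item Every compact subinterval of $O$ can be mapped by an element of
$\Gamma$ into every open interval that meets $\Lambda_O$.
\item A normal subgroup of $\Gamma$ that is nontrivial on $\Lambda_O$ has no
fixed points in $O$.
\item If $f,g\in\Gamma$ commute on $\Lambda_O$, then $g$ fixes the ends of
every orbital of $f$ that meets $\Lambda_O$.
\item For every compact interval $A\subset O$ there are $u,v\in\Gamma'$ such
that $u$ has no fixed points in $A$, and every element of $\Gamma$ that
commutes with $u$ and $v$ on $\Lambda_O$ is trivial on $A\cap\Lambda_O$.
\end{enumerate}
\end{lm}

{\bf Proof.}\ \ Let $\Lambda_O$ be a minimal nonempty closed invariant
subset of $O$. It is not discrete, since otherwise $\Gamma'$ would be
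trivial on it. Collapsing the closures of the complementary intervals, we
get an action on a line with dense orbits. Some element of $\Gamma'$ acts on
this line nontrivially with bounded support. Such an element cannot commute
with a homeomorphism without fixed points. This gives part 1.

By part 1, every nonempty closed invariant subset of $O$ contains
$\Lambda_O$. Applying this to the fixed set of a normal subgroup, we get
part 2.

If an orbital $J$ of $f$ meets $\Lambda_O$, then its ends are the infimum
and the supremum of $J\cap\Lambda_O$. The sets $J\cap\Lambda_O$ are the
maximal order-convex subsets of $\Lambda_O$ on which $f$ has no fixed
points. There are finitely many of them, and $g$ permutes them preserving
the order. This gives part 3.

Some element of $\Gamma'$ has an orbital that meets $\Lambda_O$, and the
closure of this orbital lies in $O$. By part 1, this element has a conjugate
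$u$ with an orbital $J\supset A$ and a conjugate $v$ with an orbital $J'$
containing the closure of $J$. Both orbitals meet $\Lambda_O$. Let $g$
commute with $u$, $v$ on $\Lambda_O$. By part 3, $g$ fixes the ends of $J$.
So if $g$ moved a point of $A\cap\Lambda_O$, then the orbital of $g$
containing this point would have its ends in $J'$. By part 3 again, $v$
would fix these ends. This is impossible, and the lemma is proved.
\vspace{2ex}

If $A$ meets $\Lambda_O$, then the elements $u$, $v$ of part 4 do not
commute on $\Lambda_O$. So $\Gamma''$ is nontrivial on $\Lambda_O$.

We also need the commutator argument of Higman \cite{Hig} in the following
form.

\begin{quote}
$(*)$\ \ Let $W$ be a union of orbitals of $\Gamma$ and let $R$ be a normal
subgroup of $\Gamma$. Suppose that for every compact $A\subset W$ there is
$q\in R$ with $Aq\cap A=\emptyset$. Then every element of $\Gamma''$
coincides on $W$ with an element of $R$.
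\end{quote}

\noindent Indeed, let $a,b\in\Gamma'$ and let $A$ contain their supports in
$W$. Then $[a^q,b]$ is trivial on $W$ and is equal to $[a,b]$ modulo $R$.
When $W$ is a single orbital, the hypothesis of $(*)$ holds as soon as $R$
has no fixed points in $W$.

The next lemma separates a proximal orbital from all orbitals that do not
determine the action on its minimal set.

\begin{lm}
\label{lm2}
Let $L$ be a proximal orbital of $\Gamma$ and let $\Lambda=\Lambda_L$. Let
$C$ be the union of those orbitals $O$ of $\Gamma$ for which every element
of $\Gamma$ trivial on $O$ is trivial on $\Lambda$. Then for every
$k\in\Gamma''$ the group $\Gamma$ contains the map that coincides with $k$
on $C$ and is trivial outside $C$.
\end{lm}

{\bf Proof.}\ \ Note that $L\subset C$. We proceed in four steps.

{\bf Step 1.}\ \ {\em Every orbital $O\subset C$ is proximal.}

First we show that for any open intervals $I_1$, $I_2$ meeting $\Lambda$,
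some element of $\Gamma'$ takes a point of $I_1\cap\Lambda$ into $I_2$.
Choose $z\in I_1\cap\Lambda$ and $\gamma\in\Gamma$ with $z\gamma\in I_2$.
Choose $\delta\in\Gamma$ that maps both $z$ and $z\gamma$ into
$I_1\gamma\cap I_2$. Then $\gamma\delta\iv\gamma\iv\delta$ takes
$z\gamma\delta\gamma\iv\in I_1\cap\Lambda$ to $z\delta\in I_2$.

Apply part 4 of Lemma~\ref{lm1} to $L$ and an interval $A$ whose interior
meets $\Lambda$. Let $u$, $v$ be the resulting elements. Suppose that
$\Gamma'$ has fixed points in $O$. They accumulate at both ends of $O$. So
the supports of $u$, $v$ in $O$ lie in a compact interval $I\subset O$ whose
ends are fixed by $\Gamma'$. Choose $t\in\Gamma$ with $It\cap I=\emptyset$.
For every $a\in\Gamma'$, the support of $u^{ta}$ in $O$ lies in $Ita=It$.
Hence $u^{ta}$ commutes with $u$, $v$ on $O$, and therefore on $\Lambda$. So
$u^{ta}$ is trivial on $A\cap\Lambda$ for all $a\in\Gamma'$. Since $u^t$ has
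an orbital meeting $\Lambda$, this contradicts the previous paragraph.

{\bf Step 2.}\ \ {\em If $O\subset C$, then every element of $\Gamma$
trivial on $\Lambda$ is trivial on $\Lambda_O$.}

Let $N$ be the kernel of the action on $\Lambda$. Suppose that $N$ is
nontrivial on $\Lambda_O$. By part 2 of Lemma~\ref{lm1} and $(*)$, every
element of $\Gamma''$ coincides on $O$ with an element of $N$. Since
$O\subset C$, we get $\Gamma''\le N$. But $\Gamma''$ is nontrivial on
$\Lambda$.

{\bf Step 3.}\ \ {\em The normal subgroup $R$ of all elements trivial
outside $C$ has no fixed points in $L$.}

The group $R$ is the intersection of the kernels of the actions on the
finitely many orbitals outside $C$. Each of these kernels is nontrivial on
$\Lambda$. So it suffices to check that if normal subgroups $N_1$, $N_2$ are
nontrivial on $\Lambda$, then so is $N_1\cap N_2$. Otherwise $N_1$ and $N_2$
commute on $\Lambda$. By $(*)$, some element of $N_1$ has an orbital that
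meets $\Lambda$ and has its ends in $L$. By part 3 of Lemma~\ref{lm1}, the
group $N_2$ fixes these ends. This contradicts part 2.

{\bf Step 4.}\ \ {\em The group $R$ and the set $W=C$ satisfy the hypothesis
of $(*)$.}

Enlarging the compact set $A\subset C$, we may assume that it meets each
orbital $O\subset C$ in an interval $A_O$ with ends in $\Lambda_O$. Choose
$u_O,v_O\in\Gamma'$ for $A_O$ by part 4 of Lemma~\ref{lm1}. The supports in
$L$ of all these elements lie in one compact interval. By Step 3, some
$q\in R$ moves this interval off itself. Then $u_O^q$ commutes with $u_O$,
$v_O$ on $L$ and, by Step 2, on $\Lambda_O$. So $u_O^q$ is trivial on
$A_O\cap\Lambda_O$. On the other hand, it has no fixed points in $A_Oq$.
Thus $A_O$ and $A_Oq$ have no common points in $\Lambda_O$. Their ends lie
in $\Lambda_O$, so these intervals are disjoint. Hence $Aq\cap A=\emptyset$.

The lemma now follows from $(*)$.
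\vspace{2ex}

We return to the group $H$. Let $K_y$ be the subgroup of all elements of $H$
trivial on $[0,y]$. We say that $g\in F$ is {\em matched up to $y$} if it
coincides on $[0,y]$ with an element of $H$. Let $\rho(g)$ be the supremum
of all such $y$. For $h,h'\in H$, the element $hgh'$ is matched up to $y$ if
and only if $g$ is matched up to $yh$. In particular,
$\rho(g^h)=\rho(g)h$. So {\em every element of $H$ that commutes with $g$
fixes $\rho(g)$.}

A point $x\in(0,1]$ is called {\em critical} if there is $g\in F$ that is
trivial on a left neighbourhood of $x$, is matched up to every $y<x$, and is
not matched up to $x$. The set of critical points is $H$-invariant. An
{\em anchor} of $x$ is a compact interval $A$ such that every element of $H$
trivial on $A$ fixes $x$. The group $H_x$ takes anchors of $x$ to anchors of
$x$.

\begin{lm}
\label{lm3}
Let $x$ be a critical point and let $g$ be as in the definition.
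\begin{enumerate}
\item If $y<x$ is close enough to $x$, then every element of $H$ that
coincides with $g$ on $[0,y]$ fixes $x$.
\item For every $y<x$, the group $K_y\cap H_x^0$ is nontrivial on $(y,x)$.
\item For every $y<x$, the interval $[y,x)$ contains an anchor of $x$.
\end{enumerate}
\end{lm}

{\bf Proof.}\ \ Let $g$ be trivial on $[y_0,x]$, where $y_0<x$ is dyadic.
Only the restriction of $g$ to $[0,x]$ matters, so we may assume that $g$ is
trivial on $[y_0,1]$. Then $K_{y_0}$ commutes with $g$ and hence fixes $x$.

For each $y\in(y_0,x)$, choose any $h_y\in H$ that coincides with $g$ on
$[0,y]$. The elements $h_yh_{y'}\iv$ and $h_y\iv h_{y'}$ belong to
$K_{y_0}$. So the points $xh_y$ and $xh_y\iv$ do not depend on $y$. They are
greater than $y$, because $h_y$ fixes $y$. Hence $xh_y\ge x$ and
$xh_y\iv\ge x$, that is, $xh_y=x$. This proves part 1.

It suffices to prove parts 2 and 3 for $y\in(y_0,x)$. The element
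$r=gh_y\iv$ is trivial on $[0,y]$ and fixes $x$. It is not matched up to
$x$, so it is nontrivial on $(y,x)$. For every $y'\in(y,x)$ it coincides on
$[0,y']$ with an element of $K_y$. Hence $K_y$ is nontrivial on $(y,x)$.
Suppose that $K_y\cap H_x^0$ is trivial on $(y,x)$. Then $K_y$ acts on
$[0,x]$ as a cyclic group. All nontrivial elements of this cyclic group have
the same support. This is impossible, because $K_{y'}\le K_y$ is nontrivial
on $(y',x)$ for every $y'\in(y,x)$. Part 2 follows.

For part 3, suppose first that $r$ is trivial on $[y',x]$ for some dyadic
$y'\in(y,x)$. Let $r'\in F$ coincide with $r$ on $[y,y']$ and be trivial
elsewhere. Then $\rho(r')=x$, and every element trivial on $[y,y']$ commutes
with $r'$. So $[y,y']$ is an anchor.

Otherwise $r$ has no fixed points in some interval $[y',x)$. Then $K_y$ has
no fixed points there either. Since $K_y$ fixes $x$, the point $x$ is the
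right end of the orbital of $K_y$ that contains $y'$. An element of $H$
trivial on $[y,y']$ normalizes $K_y$ and preserves this orbital. So again
$[y,y']$ is an anchor, and the lemma is proved.

\begin{lm}
\label{lm4}
The critical points form finitely many $H$-orbits. Every critical point $x$
is singular, and the finitely generated group $H_x$ has a proximal orbital
$O$ with right end $x$. If $z\in O$ is a limit from the left of points of
$\Lambda_O$, then $x$ is the right end of an orbital of $H_z^0$, and
$H_z\le H_x$.
\end{lm}

{\bf Proof.}\ \ We start with an observation. Suppose that $0<z<x$ and that
every left neighbourhood of $z$ contains an anchor of $x$. Then $H_z^0$
fixes $x$. This group contains $K_y$ for all $y\in(z,x)$. So by
Lemma~\ref{lm3} its support accumulates at $x$ from the left. By
Theorem~\ref{th2} it has finitely many orbitals. Hence {\em $x$ is the right
end of an orbital of $H_z^0$.} The group $H_z$ permutes these finitely many
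orbitals preserving their order, so $H_z\le H_x$.

By Lemma~\ref{lm3}, the support of $H_x^0$ accumulates at $x$ from the left.
Hence $H_x^0$ is not finitely generated. By Theorem~\ref{th2}, it has an
orbital $O$ with right end $x$ and is an increasing union of conjugates of
members of $\yy$. Take an anchor $A\subset O$. By compactness, one of these
conjugates $Y$ has an orbital $(c,e)$ containing $A$. Here $e<x$, because
$Y$ is a finitely generated subgroup of $H_x^0$.

Some $t\in Y$ has an orbital with right end $e$. Moving $A$ into this
orbital by an element of $Y$ and applying powers of $t$, we get anchors of
$x$ in every left neighbourhood of $e$. By the observation, $x$ is an end of
one of the finitely many orbitals of $H_e^0$. Since $\yy$ is finite, the
point $e$ lies in one of finitely many $H$-orbits that do not depend on $x$.
Hence the same is true of $x$.

The point $e$ is singular, so $H_e$ is finitely generated. By the
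observation, $x$ is the right end of an orbital of $H_e$. Therefore $x$ is
singular and $H_x$ is finitely generated. The group $H_x$ preserves every
orbital of $H_x^0$. So $O$ is an orbital of $H_x$, and it is proximal by our
criterion.

Finally, let $z$ be as in the statement. By part 1 of Lemma~\ref{lm1}, the
group $H_x$ can map $A$ into every left neighbourhood of $z$. So the
observation applies to $z$. The lemma is proved.

\begin{lm}
\label{lm5}
Let $x$ be a critical point and let $O$ be as in Lemma~{\rm\ref{lm4}}. There
is a singular point $y\in O$ with the following properties.
\begin{enumerate}
\item $H_y\le H_x$.
\item The group $H_y$ has a proximal orbital $L=(w,y)$ that meets
$\Lambda_O$.
\item Some element of $H_y$ is trivial on $[y,x]$ and nontrivial on
$\Lambda_L$.
\end{enumerate}
\end{lm}

{\bf Proof.}\ \ Take a point $z\in\Lambda_O$ that is a limit from the left
of points of $\Lambda_O$. By Lemma~\ref{lm4}, the group $H_z^0\le H_x$ has
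an orbital $(z',x)$, where $z'\ge z$. By Lemma~\ref{lm1}, some element $u$
of the derived subgroup of $H_x$ has an orbital $(c,e)\supset[z,z']$. It is
trivial on some interval $[e',x]$, where $e\le e'<x$. Note that
$e\in\Lambda_O$.

Choose $v_0\in H_z^0$ with $ev_0>e'$. This element is trivial on an open
interval meeting $\Lambda_O$. So for some $\gamma\in H_x$ the conjugate
$v_0^\gamma$ is trivial on $[z,ev_0]$. Put $v=v_0(v_0^\gamma)\iv$. Then
$$
v\in H_x^0,\qquad zv=z,\qquad ev>e'.
$$
The points $ev^n\in\Lambda_O$ increase to a fixed point $y<x$ of $v$. This
point is singular, and $H_y\le H_x$ by Lemma~\ref{lm4}.

For $n\ge0$, the element $u^{v^n}$ has no fixed points in $[z,ev^n)$ and is
trivial on $[e'v^n,x]$, where $e'v^n<ev^{n+1}<y$. Thus all these elements
belong to $H_y^0$ and are trivial on $[y,x]$, and they have no common fixed
point in $[z,y)$. So $H_y$ has an orbital $L=(w,y)$ containing $z$, and $L$
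is proximal by our criterion. The set $\Lambda_L$ accumulates at $y$, so one
of the elements $u^{v^n}$ is nontrivial on it. The lemma is proved.
\vspace{2ex}

Keeping this notation, let $P=H_y\cap K_w$. Let $P_0$ consist of those
$k\in P$ for which some element of $H$ coincides with $k$ on $[0,y]$ and is
trivial on $[y,x]$. The group $H_y$ fixes $w$, $y$ and $x$. So $P$ and $P_0$
are normal subgroups of $H_y$.

\begin{lm}
\label{lm6}
The set $P\setminus P_0$ is recursively enumerable.
\end{lm}

{\bf Proof.}\ \ The group $\Gamma=H_y$ is finitely generated by
Theorem~\ref{th2}. Apply Lemma~\ref{lm2} to $\Gamma$ and $L$. By part 3 of
Lemma~\ref{lm5}, the set $C$ is disjoint from $[y,x]$. Let $Z$ be the kernel
of the action of $\Gamma$ on $C$.

Let $k\in P\cap\Gamma''Z$. By Lemma~\ref{lm2}, the map that coincides with
$k$ on $C$ and is trivial elsewhere belongs to $H$. This map is trivial on
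$[y,x]$. It coincides with $k$ on $[0,y]$, because $k$ is trivial on $[0,w]$
and $(w,y)\subset C$. Hence $P\cap\Gamma''Z\le P_0$.

It follows that an element of $P$ belongs to $P_0$ if and only if it is
trivial in $\Gamma/P_0\Gamma''Z$. This quotient is a finitely generated
metabelian group, and all such groups have decidable word problem by the
results of Hall \cite{Hall}. We can list all words in the generators of
$\Gamma$ and check which of them are trivial on $[0,w]$. So we can list
$P\setminus P_0$, as required.
\vspace{2ex}

{\bf Proof of Theorem~\ref{th1}.}\ \ The subgroup $H$ is recursively
enumerable, so it suffices to enumerate its complement in $F$. By
Lemma~\ref{lm4}, we can fix a finite set of representatives of the orbits of
critical points. For each representative $x$ we fix $O$, $y$, $L$, $P$,
$P_0$ as above. Note that $K_y\le H_y\le H_x$. Consider the following
conditions on an element $g\in F$.

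\begin{enumerate}
\item[(a)] $g\notin\Cl(H)$.
\item[(b)] For some $a=j/2^p$, $0\le j<2^p$, some $f\in HgH$ is trivial on
$[0,a]$, and no element of $K_a$ has the same right slope at $a$ as $f$.
\item[(c)] For some representative $x$, some $f\in HgH$ is trivial on
$[0,y]$, and $\lambda_x(f)\notin\lambda_x(K_y)$.
\item[(d)] For some representative $x$, some $f\in HgH$ is trivial on
$[y,x]$ and coincides on $[0,y]$ with an element of $P\setminus P_0$.
\end{enumerate}

Each of these conditions implies $g\notin H$. Condition (a) is decidable, as
recalled in the Introduction. The other conditions involve finitely many
rational points. The logarithms of the slopes forbidden in (b) and (c) form
the complements of finitely many fixed subgroups of $\zz$. Together with
Lemma~\ref{lm6}, this shows that each condition defines a recursively
enumerable set.

It remains to show that every $g\in\Cl(H)\setminus H$ satisfies (b), (c) or
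(d). We are free to replace $g$ by any element of $HgH$. Let $x=\rho(g)$.

{\bf Case 1.}\ \ The element $g$ is matched up to $x$. Then $x<1$, and we
may assume that $g$ is trivial on $[0,x]$. No element of $K_x$ has the same
right slope at $x$ as $g$, since otherwise $g$ would be matched beyond $x$.
In particular, this slope is not $1$, so $x$ is dyadic.

We claim that the orbit $xH$ contains a point $j/2^p$. If it does not, then
every $s\in S$ is linear near every $z\in xH$. By the choice of $p$, its
slope there is the denominator of $z$ divided by the denominator of $zs$.
The same formula then holds for all elements of $H$. But $g$ fixes $x$ and
coincides with an element of $H$ on a right neighbourhood of $x$. So its
right slope at $x$ is $1$, a contradiction. Thus a conjugate of $g$ by an
element of $H$ can be taken as $f$ in (b).

{\bf Case 2.}\ \ The element $g$ is not matched up to $x$. Then $x>0$. Since
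$g$ coincides with an element of $H$ on a left neighbourhood of $x$, we may
assume that $g$ is trivial there. So $x$ is critical. After a conjugation,
$x$ is one of our representatives.

By part 1 of Lemma~\ref{lm3}, some $r\in gH$ is trivial on $[0,y]$ and fixes
$x$. If $\lambda_x(r)\notin\lambda_x(K_y)$, then (c) holds. Otherwise we can
multiply $r$ on the right by an element of $K_y$ and assume that $r$ is also
trivial on a left neighbourhood of $x$. Then the support of $r$ in $[0,x]$
lies in a compact subinterval of $O$. Since $L$ meets $\Lambda_O$, some
$\gamma\in H_x$ maps this subinterval into $L$.

The element $f=r^\gamma$ is trivial on $[0,x]\setminus L$. Like $g$, it is
matched up to every point less than $x$, but not up to $x$. So $f$ coincides
on $[0,y]$ with some $k\in H$, and clearly $k\in P$. If $k$ belonged to
$P_0$, then $f$ would be matched up to $x$. Hence (d) holds.

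Theorem~\ref{th1} is proved.

\section{Proof of the theorem on solvable subgroups}

Let $H\le F$ now be finitely generated and solvable. We use the following
results of Bleak \cite{Bleak} (see also \cite{BBH}). If two orbitals of
elements of $H$ intersect, then they are equal or the closure of one lies in
the other. The lengths of strictly decreasing chains of such orbitals are
bounded.

It follows that an orbital $O=(c,e)$ of any subgroup $G\le H$ is an orbital
of some element of $G$. The elements of $G$ having $O$ as an orbital are
exactly those with $\lambda_e\ne0$. Every orbital of $G_e^0$ that meets $O$
has its closure in $O$.

The next lemma is an effective form of Hall's version of the Hilbert basis
theorem \cite{Hall}.

\begin{lm}
\label{lm7}
Let $E\subset[0,1]$ be a union of finitely many $H$-orbits of rational
points. Then $E$ is recursive, and every $H$-submodule of the permutation
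module $\zz[E]$ is finitely generated and recursive.
\end{lm}

{\bf Proof.}\ \ Call a module {\em good} if all its submodules are finitely
generated and recursive. A direct sum $V\oplus V'$ of two good modules is
good. Indeed, to test whether $v$ belongs to a submodule $W$, we test its
projection to $V$, find an element of $W$ with the same projection, and test
whether the difference lies in $W\cap V'$. So we may assume that $E=aH$.

Put $G_0=H$. If $G_{i-1}$ moves $a$, let $O_i$ be its orbital containing
$a$, and let $G_i$ be the kernel of the slope homomorphism of $G_{i-1}$ at
the right end of $O_i$. Let $t_i$ generate $G_{i-1}$ modulo $G_i$. The
process stops at a group $G_m$ that fixes $a$. Put $O_{m+1}=\{a\}$. The sets
$O_{i+1}t_i^n$ ($n\in\zz$) are disjoint and tend to the ends of $O_i$, and
$$
aG_{i-1}=\bigsqcup_{n\in\zz}aG_it_i^n,\qquad aG_i\subset O_{i+1}.
$$
Given a rational point, we can find the only possible $n$ or see that there
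is none. By descending induction, all the sets $aG_i$ are recursive.

The module $\zz[aG_m]=\zz$ is good. Suppose that the $G_i$-module
$V=\zz[aG_i]$ is good, and let $W$ be a $G_{i-1}$-submodule of
$\zz[aG_{i-1}]=\bigoplus_nVt_i^n$. The highest coefficients of elements of
$W$, together with $0$, form a submodule $W^+$ of $V$. The lowest ones form
a submodule $W^-$. Both are finitely generated. So there is $q$ such that
each of these coefficients occurs in an element of $W$ whose highest and
lowest degrees differ by at most $q$.

Let $v\in\zz[aG_{i-1}]$ have highest degree greater than $q$. If its highest
coefficient is not in $W^+$, then $v\notin W$. Otherwise we cancel the
highest term by an element of $W$ without terms of negative degree. Terms of
negative degree are treated symmetrically. So the problem is reduced to the
intersection of $W$ with the good $G_i$-module $\bigoplus_{n=0}^qVt_i^n$.
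Thus $W$ is recursive and finitely generated. The lemma is proved.
\vspace{2ex}

{\bf Proof of Theorem~\ref{th3}.}\ \ We define normal subgroups $N_j$ of
$H$, starting with $N_0=H$. Let $E_j$ be the set of right ends of the
orbitals of $N_j$. These orbitals are disjoint and are permuted by $H$. Each
of them contains a break point of an element of $H$, and all such break
points lie in the orbits of the break points of the generators. So $E_j$
consists of finitely many orbits of rational points. For $g\in F$ put
$$
\sigma_j(g)=\sum_{e\in E_j,\ eg=e}\lambda_e(g)\,e\ \in\zz[E_j].
$$
Only right ends of orbitals of $g$ contribute to this sum, so it is finite.
It is computable by Lemma~\ref{lm7}. The restriction of $\sigma_j$ to $N_j$
is an $H$-equivariant homomorphism. Its image is a submodule, and hence is
recursive. Let $N_{j+1}$ be its kernel. The closure of every orbital of
$N_{j+1}$ lies in an orbital of $N_j$, so $N_j=1$ for some $j$. All the
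groups $N_j$ are recursively enumerable.

Suppose we know that $g\in H$ if and only if $g\in N_j$, as is the case for
$j=0$. If $\sigma_j(g)\notin\sigma_j(N_j)$, then $g\notin H$. Otherwise we
find $h\in N_j$ with $\sigma_j(h)=\sigma_j(g)$ and replace $g$ by $gh\iv$.
This does not affect membership in $H$, and the new element belongs to $H$
if and only if it belongs to $N_{j+1}$. After finitely many steps it remains
to check whether $g=1$. Theorem~\ref{th3} is proved.

\begin{rk}
\label{rk1}
{\rm
Our algorithms use finite data attached to $H$, such as representatives of
the critical points and the subgroups of slopes. We have not shown how to
compute these data from generators of $H$, and we get no explicit bound on
distortion.

In the proof of Theorem~\ref{th1}, property $\FP$ is used only through
Theorem~\ref{th2}. In particular, Case 1 of that proof applies to every
finitely generated subgroup. So a finitely generated subgroup of $F$ with
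undecidable membership problem, if there is one, is not solvable, has
critical points, and violates the conclusion of Theorem~\ref{th2}. That
conclusion can fail for finitely generated groups. For example, in the
standard copy of $\zz\wr\zz$ with support $(0,1)$, the group $H_1^0$ has
infinitely many orbitals.
}
\end{rk}

\end{document}
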